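\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{\textbf{Theorem A}}
\newtheorem*{thmB}{\textbf{Theorem B}}
\newtheorem*{thmC}{\textbf{Theorem C}}
\newtheorem*{thmD}{\textbf{Theorem D}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{ #1 \right\}}

\title{Recurrence of two-sided random walks on locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the question of whether a random walk on a locally compact group is recurrent exactly when the associated bilateral walk $X_{-n}\cdots X_0\cdots X_n$ is. We show that one-sided recurrence always implies bilateral recurrence from a dense $G_\delta$ set of starting points. On the other hand, we construct a recurrent random walk whose bilateral walk tends to infinity almost surely, a transient one whose bilateral walk is recurrent from all but countably many points, and a symmetric recurrent one whose bilateral walk is transient from almost every point. The same results hold for the mixed walk.
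\end{abstract}

\maketitle

\section{Introduction}

Recurrence is among the oldest topics in the theory of random walks on groups and semigroups. Let $G$ be a locally compact second countable group, let $\mu$ be a probability measure whose support generates a dense subsemigroup of $G$, and let $\set{X_n}_{n\in\Z}$ be independent with law $\mu$. The right walk $X_1\cdots X_n$ and the left walk $X_n\cdots X_1$ obey a dichotomy that goes back to Chung--Fuchs \cite{CF} and Loynes \cite{Loynes}. Either both visit every non-empty open set infinitely often, or both tend to infinity, and the series $\sum_n\mu^n$ decides which. We call $\mu$ \textbf{recurrent} or \textbf{transient} accordingly. See \cite{GR} for work on which groups carry recurrent measures.

In a non-commutative setting one can also let the product grow at both ends. The \textbf{bilateral walk} started at $g\in G$ is the Markov chain
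\[
W_n=X_{-n}\cdots X_{-1}\,g\,X_1\cdots X_n .
\]
The \textbf{mixed walk} started at $g$ tosses a fair coin at time $n$, and multiplies by $X_n$ on the left or on the right according to the outcome. We refer to both as \textbf{two-sided walks}. A point $g$ is \textbf{recurrent} if the walk started at $g$ almost surely visits each neighborhood of $g$ infinitely often. It is \textbf{transient} if this walk almost surely tends to infinity.

Two cases are easy. If $G$ is abelian, a two-sided walk is an ordinary random walk, possibly run at double speed. If $G$ is discrete, then recurrence of the identity $e$ depends only on the sum of the return probabilities, and these are the numbers $\mu^{2n}(e)$ or $\mu^n(e)$. In both cases the identity is recurrent if and only if $\mu$ is.

Two-sided walks were studied in the 1970s by Larisse \cite{Larisse} on discrete semigroups, and by H\"ogn\"as \cite{Hognas} and Mukherjea--Tserpes \cite{MT} on compact semigroups. By \cite{MT}, a point $g$ of a compact semigroup is recurrent for the bilateral walk if and only if $\sum_n\Pr_g(W_n\in O)=\infty$ for every neighborhood $O$ of $g$, and the recurrent points form the kernel. The kernel is also the set of recurrent points of the one-sided walk \cite{MST}, so the two notions of recurrence agree. The one-sided theory was carried over to non-compact completely simple semigroups by Sun--Mukherjea--Tserpes \cite{SMT}; see \cite[Chapter 3]{HM} for a systematic account.

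This leaves the following problem: \emph{are one-sided and two-sided recurrence equivalent on every locally compact group?} To our knowledge, neither implication has been decided in this generality. \medskip

We decide both implications. The first holds in the sense of Baire category, with no assumption on $G$ or $\mu$.

\begin{thmA}[Generic recurrence]
If $\mu$ is recurrent, then the recurrent points of each two-sided walk form a dense $G_\delta$ subset of $G$.
\end{thmA}

Our main construction shows that the exceptional set in Theorem A can contain the identity, and that the converse implication is false.

\begin{thmB}[Failure of both implications]
There exist a totally disconnected metabelian locally compact group $G$, a countable dense subgroup $\Gamma$, and a recurrent measure $\mu$ of full support with $\mu(\Gamma)=1$, such that for each two-sided walk:
\begin{enumerate}
\item every point of $\Gamma$ is transient;
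\item every point of $G\setminus\Gamma$ is recurrent.
\end{enumerate}
There is also such a triple $(G,\Gamma,\mu)$ in which $\mu$ is transient.
\end{thmB}

In the first example, $X_1\cdots X_n$ visits every non-empty open set infinitely often, whereas $X_{-n}\cdots X_0\cdots X_n\to\infty$ almost surely. Moreover, $\sum_n\Pr_e(W_n\in O)=\infty$ for every non-empty open set $O$. Thus the series criterion of \cite{MT} does not extend to locally compact groups either.

One might still expect Theorem A to hold for almost every starting point. This fails even for symmetric measures.

\begin{thmC}[Transience almost everywhere]
There exist a totally disconnected metabelian locally compact group $G$ and a symmetric recurrent measure $\mu$ of full support such that, for each two-sided walk, Haar-almost every point is transient.
\end{thmC}

The difficulty in Theorem B(1) is that the two-sided walks started at $e$ have the same distributions at fixed times as the one-sided walk. Expected numbers of visits therefore cannot tell them apart, and one has to control how the visits cluster. We use the dihedral relation $t^a\sigma t^b=t^{a-b}\sigma$. A reflection in the middle of a product makes a drift on the left cancel the same drift on the right, which holds a two-sided walk near its position for a long time. We repeat this at a sequence of widely separated time scales. Each scale contributes at least a fixed amount to the expected number of visits, but the $k$-th scale produces a cluster of visits with probability exponentially small in $k$. Random walks with separated scales on locally finite groups are a classical source of examples in recurrence theory \cite{FP,BW}. Here the reflections at the different scales converge to the identity, which is impossible in a discrete group.

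Finally, we show that the measures in Theorem B cannot be symmetric, and that those in Theorems B and C have to be singular.

\begin{thmD}
The following hold for the bilateral walk.
\begin{enumerate}
\item Suppose that $\mu$ is symmetric. If $\mu$ is transient, then every point is transient. If $\mu$ is recurrent, then for each neighborhood $O$ of $e$, the walk started at $e$ visits $O$ infinitely often with positive probability.
\item Suppose that $\mu$ has full support and that some power of $\mu$ is not singular with respect to Haar measure. Then every point is recurrent if $\mu$ is recurrent, and every point is transient if $\mu$ is transient.
\end{enumerate}
\end{thmD}

\noindent\emph{Structure of the paper.} Section~\ref{sec2} recalls the one-sided theory and introduces the groups that we use. Theorem A is proved in Section~\ref{sec3}, in a form that also covers semigroups. Section~\ref{sec4} contains the main construction, Section~\ref{sec5} estimates its convolution powers, and Section~\ref{sec6} completes the proof of Theorem B. Theorems C and D are proved in Sections~\ref{sec7} and~\ref{sec8}.

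\medskip

\noindent\emph{Conventions.} All groups and semigroups are locally compact, Hausdorff and second countable, with jointly continuous multiplication. We write $\mu^n$ for the $n$-th convolution power of $\mu$, and $\Pr_g$ for the law of a two-sided walk started at $g$. Unless stated otherwise, an assertion about $W_n$ applies to both two-sided walks.

\section{Preliminaries on random walks and restricted products}\label{sec2}

\subsection{One-sided walks}

We use the following standard dichotomy; see \cite{Loynes} and \cite[Chapter 3]{Revuz}. If the support of $\mu$ generates a dense subsemigroup of the group $G$, then exactly one of the following holds.
\begin{itemize}
\item We have $\sum_n\mu^n(C)<\infty$ for every compact set $C$. This is the transient case.
\item We have $\sum_n\mu^n(O)=\infty$ for every non-empty open set $O$, and the right and left walks almost surely visit every such set infinitely often. This is the recurrent case.
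\end{itemize}

\subsection{Two-sided walks}

Put $a=2$ for the bilateral walk and $a=1$ for the mixed walk. If $W_0$ has law $\mu^i$ and is independent of the increments, then $W_n$ has law $\mu^{an+i}$. In particular, $W_n$ has law $\mu^{an}$ under $\Pr_e$.

\begin{lem}\label{lem:escape}
Let $B$ be a Borel set, $n\ge1$ and $\eps>0$. Suppose that
\[
\Pr_g(W_m\in B\text{ for some }m\ge n)\le1-\eps\qquad\text{for all }g\in B.
\]
Then, for any initial distribution, the expected number of visits to $B$ is at most $n/\eps$.
\end{lem}

\begin{proof}
Let $\zeta_1$ be the time of the first visit to $B$, and let $\zeta_{i+1}$ be the time of the first visit that is not earlier than $\zeta_i+n$. The strong Markov property gives $\Pr(\zeta_i<\infty)\le(1-\eps)^{i-1}$. Every visit lies in one of the intervals $[\zeta_i,\zeta_i+n)$, so the expected number of visits is at most $n\sum_{i\ge1}(1-\eps)^{i-1}$.
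\end{proof}

\subsection{Restricted products of dihedral groups}\label{sub:groups}

Let $D_N=\langle t,\sigma\mid t^N=\sigma^2=e,\ \sigma t\sigma=t^{-1}\rangle$ be the dihedral group of order $2N$, and let $D_\infty$ be the infinite dihedral group. In each of them we write $H=\set{e,\sigma}$. Given integers $N_1,N_2,\dots\ge3$, put
\[
G=\Big\{g=(g_k)\in\prod_{k\ge1}D_{N_k}\ \Big|\ g_k\in H\text{ for all but finitely many }k\Big\}.
\]
Then $G\cong\big(\bigoplus_k\Z/N_k\Z\big)\rtimes\set{\pm1}^{\N}$ is metabelian. It is the increasing union of the subgroups
\[
G_j=\set{g\in G\mid g_k\in H\text{ for all }k>j},\qquad j\ge0.
\]
We give each $G_j$ the product topology and declare it to be open. This makes $G$ a totally disconnected locally compact group, in which every compact set lies in some $G_j$. A base for the topology is given by the sets
\[
O(v)=\set{g\in G_j\mid(g_1,\dots,g_j)=v},\qquad j\ge0,\quad v\in D_{N_1}\times\cdots\times D_{N_j}.
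\]
The subgroup $\Gamma=\bigoplus_kD_{N_k}$ is countable and dense.

Suppose that $\nu_k$ is a probability measure of full support on $D_{N_k}$ for each $k$, and that $\sum_k(1-\nu_k(e))<\infty$. Then $\mu=\bigotimes_k\nu_k$ is carried by $\Gamma$ and gives positive mass to each of its elements. Hence $\mu$ has full support in $G$. Furthermore, $\mu^n=\bigotimes_k\nu_k^n$.

\section{Generic starting points}\label{sec3}

The following theorem is a probabilistic relative of the category form of the Poincar\'e recurrence theorem \cite{Oxtoby}. Two-sided walks and their recurrent points are defined on semigroups exactly as on groups.

\begin{thm}[Theorem A]\label{thm:generic}
Let $\mu$ be a probability measure on a semigroup $S$ such that $\sum_{n\ge1}\mu^n(O)=\infty$ for every non-empty open set $O$. Then the recurrent points of each two-sided walk form a dense $G_\delta$ subset of $S$.
\end{thm}

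\begin{proof}
For an open set $O$, an integer $n\ge1$ and a rational $\eps>0$, put
\[
E(O,n,\eps)=\set{g\in O\mid\Pr_g(W_m\in O\text{ for some }m\ge n)\le1-\eps}.
\]
As $O$ ranges over a countable base, the union of these sets is exactly the set of points that are not recurrent.

When the increments and the coins are fixed, each $W_m$ depends continuously on the starting point. By Fatou's lemma, the probability in the last display is therefore lower semicontinuous in $g$. Hence $E(O,n,\eps)$ is closed in $O$, and in particular is an $F_\sigma$ set.

Suppose that $E(O,n,\eps)$ contains a non-empty open set $O'$. Since $O'\subseteq O$, Lemma~\ref{lem:escape} applies to $O'$. Using the initial distributions $\mu$ and $\mu^2$, we obtain
\[
\sum_{m\ge1}\mu^m(O')\le\sum_{m\ge0}\mu^{am+1}(O')+\sum_{m\ge0}\mu^{am+2}(O')\le\frac{2n}{\eps},
\]
contrary to the assumption. Thus each $E(O,n,\eps)$ is nowhere dense, and Baire's theorem finishes the proof.
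\end{proof}

\section{Construction}\label{sec4}

For $0<r<1$, let $\beta_r=(1-r)\delta_e+r\delta_t$, viewed as a measure on any dihedral group. The one-sided walk with this step law drifts along $\langle t\rangle$. A two-sided walk started at $\sigma$ has no drift, and this is the content of the first lemma.

\begin{lem}\label{lem:aux}
Let $\nu$ be a probability measure of full support on a finite group $F$, let $0<r<1$ and let $\eps>0$. There is an integer $\tau\ge1$ with the following property. For all $v,w\in F$, each two-sided walk on $F\times D_\infty$ with step law $\nu\otimes\beta_r$, started at $(w,\sigma)$, visits $(v,\sigma)$ at some time $1\le n\le\tau$ with probability at least $1-\eps$.
\end{lem}

\begin{proof}
The second coordinate at time $n$ is $t^{S_n}\sigma$, where $S_n$ is the number of letters $t$ applied on the left minus the number applied on the right. For both walks, $S_n$ has bounded i.i.d.\ increments of mean zero. So $S_n=0$ infinitely often, almost surely.

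Whenever $S_n=0$, the next step leads to $(v,\sigma)$ with conditional probability at least $(1-r)^2\min_{f\in F}\nu(f)>0$. By the conditional Borel--Cantelli lemma, $(v,\sigma)$ is almost surely visited at a positive time. There are finitely many pairs $(v,w)$, so one $\tau$ serves for all of them and for both walks.
\end{proof}

\begin{cons}\label{cons:main}
Fix $u\in\set{1,\frac12}$ and put $T_0=2$. Suppose that $N_i$, $T_i$ and the measures $\nu_i$ on $D_{N_i}$ have been chosen for $i<k$.

Put $r_k=1/T_{k-1}$. Let $\tau_k$ be the integer given by Lemma~\ref{lem:aux} for
\[
F=D_{N_1}\times\cdots\times D_{N_{k-1}},\qquad\nu=\nu_1\otimes\cdots\otimes\nu_{k-1},\qquad r=r_k,\qquad\eps=2^{-k-1}.
\]
Put $\rho_k=\min\set{r_k,\,2^{-k-3}/\tau_k}$. Then choose an even square $N_k$ so large that
\begin{equation}\label{eq:choice}
\sqrt{N_k}\ge4^k,\qquad\sqrt{N_k}\ge2^{k+5}\tau_k,\qquad\exp\big(-\rho_k\sqrt{N_k}\big)\le\frac1{20N_k}.
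\end{equation}
Finally, let $\lambda_k$ be the uniform measure on $D_{N_k}$, and put
\[
\nu_k=\rho_k\lambda_k+(1-\rho_k)\beta_{r_k},\qquad s_k=\sqrt{N_k}\,T_{k-1},\qquad T_k=uN_kT_{k-1}.
\]
We let $G$, $\Gamma$ and $\mu=\bigotimes_k\nu_k$ be as in Section~\ref{sub:groups}.
\end{cons}

The $k$-th coordinate starts to move at about time $T_{k-1}$, and it is close to uniform by time $s_k$. The next coordinate starts to move at about time $T_k$. We record the following consequences of the definitions:
\begin{equation}\label{eq:scales}
2\tau_k\le s_k,\qquad2s_k\le T_k<s_{k+1},\qquad\sum_{i>k}r_i\le\frac2{T_k},\qquad\nu_k(e)\ge(1-r_k)^2.
\end{equation}
In particular $\sum_k(1-\nu_k(e))<\infty$, as required. For $0\le j\le k$ we also have
\begin{equation}\label{eq:T}
T_k=u^{k-j}\,T_j\,N_{j+1}\cdots N_k.
\end{equation}

The next proposition says that a reflection in a high coordinate almost forces a prompt return.

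\begin{prop}\label{prop:return}
Let $l\ge1$, let $g\in G_l$ satisfy $g_l=\sigma$, and let $v\in D_{N_1}\times\cdots\times D_{N_{l-1}}$. Then
\[
\Pr_g\big(W_n\in O(v)\text{ for some }1\le n\le\tau_l\big)\ge1-2^{-l}.
\]
\end{prop}

\begin{proof}
Sample the $l$-th coordinate of each increment from $\lambda_l$ with probability $\rho_l$, and otherwise from $\beta_{r_l}$. Call an increment \emph{bad} if its $l$-th coordinate is sampled from $\lambda_l$, or if one of its later coordinates differs from $e$. By \eqref{eq:scales}, an increment is bad with probability at most $\rho_l+4/T_l$. At most $2\tau_l$ increments are used up to time $\tau_l$, and $T_l\ge\sqrt{N_l}\ge2^{l+5}\tau_l$. Hence the probability that one of them is bad is at most
\[
2\tau_l\rho_l+\frac{8\tau_l}{T_l}\le2^{-l-2}+2^{-l-2}=2^{-l-1}.
\]

Couple $W_n$ with the walk of Lemma~\ref{lem:aux} that was used to define $\tau_l$, started at $((g_1,\dots,g_{l-1}),\sigma)$. Until the first bad increment, the first $l$ coordinates of $W_n$ are the image of that walk under $D_\infty\to D_{N_l}$, and the later coordinates stay equal to those of $g$, which lie in $H$. So a visit of that walk to $(v,\sigma)$ during this period is a visit of $W_n$ to $O(v)$. Such a visit fails to occur by time $\tau_l$ with probability at most $2^{-l-1}+2^{-l-1}$.
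\end{proof}

\section{Estimates for the convolution powers}\label{sec5}

We keep the notation of Construction~\ref{cons:main}, and begin with a single coordinate.

\begin{lem}\label{lem:one}
Let $k\ge1$. For all $n\ge1$ we have $\nu_k^n(H)\le e^{-nr_k}+2/N_k$. For $n\ge s_k$ we have
\[
\nu_k^n(e)\le\frac3{5N_k},\qquad\nu_k^n(\sigma)\le\frac1{2N_k},\qquad\nu_k^n\ge\Big(1-\frac1{20N_k}\Big)\lambda_k.
\]
\end{lem}

\begin{proof}
Convolving any probability measure with $\lambda_k$ gives $\lambda_k$, so
\[
\nu_k^n=(1-\rho_k)^n\beta_{r_k}^n+\big(1-(1-\rho_k)^n\big)\lambda_k.
\]
Here $\beta_{r_k}^n$ is the law of $t^B$, where $B$ is binomial with parameters $n$ and $r_k$. It gives no mass to $\sigma$, whence $\nu_k^n(\sigma)\le1/(2N_k)$ for all $n$.

If $t^B=e$, then either $B=0$ or $n\ge N_k$. Together with \eqref{eq:choice}, this gives
\[
\nu_k^n(e)\le\frac1{2N_k}+e^{-nr_k}+e^{-\rho_kN_k}\le\frac{11}{20N_k}+e^{-nr_k}.
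\]
The bound on $\nu_k^n(H)$ follows. If $n\ge s_k$, then both $e^{-nr_k}$ and $(1-\rho_k)^n$ are at most $\exp(-\rho_k\sqrt{N_k})\le1/(20N_k)$, which proves the remaining bounds.
\end{proof}

When $u=1$, each time scale contributes a definite amount to $\sum_n\mu^n$.

\begin{prop}\label{prop:lower}
Let $u=1$. Then $\sum_n\mu^{2n}(O)=\infty$ for every non-empty open set $O$. In particular, $\mu$ is recurrent.
\end{prop}

\begin{proof}
We may assume that $O=O(v)$, where $v$ has $j$ coordinates. Let $k>j$ and $T_k/2\le n\le T_k$. Then $n\ge s_i$ for all $i\le k$, so Lemma~\ref{lem:one} applies to the first $k$ coordinates. For the later coordinates, we use \eqref{eq:scales} and the inequality $1-r\ge e^{-2r}$, valid for $0\le r\le\frac12$, to get
\[
\prod_{i>k}\nu_i^n(H)\ge\prod_{i>k}(1-r_i)^{2n}\ge e^{-8}.
\]
Since $\prod_i\big(1-\frac1{20N_i}\big)\ge\frac12$, we conclude from \eqref{eq:T} that
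\[
\mu^n(O)\ge\frac{e^{-8}}{2^{j+1}N_1\cdots N_k}=\frac{e^{-8}}{2^jT_k}.
\]
The intervals $[T_k/2,T_k]$ are disjoint, and each contains at least $T_k/5$ even integers. Summing over them proves the claim.
\end{proof}

For the upper bound we give less weight to elements with many reflections. For $0\le j<k$ and $0<\theta\le1$, define a function on $G$ by
\[
w_{j,k}^{\theta}(g)=\mathbf 1_{G_j}(g)\,\theta^{\#\set{i\,\mid\,j<i\le k,\ g_i=\sigma}}.
\]

\begin{prop}\label{prop:upper}
Put $c_\theta=\frac35+\frac\theta2$. For $0\le j<k$ we have
\begin{equation}\label{eq:pointwise}
\mu^n(G_j)\le\frac{T_j}{T_k}\Big(\frac{11u}{10}\Big)^{k-j}\qquad\text{for all }n\ge s_k,
\end{equation}
and
\begin{equation}\label{eq:window}
\sum_{s_k\le n<s_{k+1}}\int w_{j,k}^{\theta}\,d\mu^n\le2T_j\,(uc_\theta)^{k-j}.
\end{equation}
In particular, if $u=\frac12$ then $\mu$ is transient.
\end{prop}

\begin{proof}
Let $n\ge s_k$. By Lemma~\ref{lem:one} and \eqref{eq:T},
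\[
\prod_{j<i\le k}\big(\nu_i^n(e)+\theta\,\nu_i^n(\sigma)\big)\le\prod_{j<i\le k}\frac{c_\theta}{N_i}=\frac{T_j}{T_k}(uc_\theta)^{k-j}.
\]
For $\theta=1$ this gives \eqref{eq:pointwise}. The integral in \eqref{eq:window} is at most the above product times $\nu_{k+1}^n(H)$. By Lemma~\ref{lem:one} again,
\[
\sum_{1\le n<s_{k+1}}\nu_{k+1}^n(H)\le\sum_{n\ge1}e^{-n/T_k}+\frac{2s_{k+1}}{N_{k+1}}\le T_k+\frac{2T_k}{\sqrt{N_{k+1}}}\le2T_k,
\]
and \eqref{eq:window} follows.

If $u=\frac12$ and $\theta=1$, then $uc_\theta=\frac{11}{20}<1$. Summing \eqref{eq:window} over $k$ shows that $\sum_n\mu^n(G_j)<\infty$ for every $j$.
\end{proof}

\section{Transient and recurrent starting points}\label{sec6}

The two propositions of this section hold for both values of $u$.

\begin{prop}\label{prop:transient}
Every point of $\Gamma$ is transient.
\end{prop}

\begin{proof}
We have $\Pr_e(W_1=g)>0$ for each $g\in\Gamma$. By the Markov property, it is therefore enough to consider the walk started at $e$. Fix $j\ge0$. We must show that it almost surely visits $G_j$ only finitely many times.

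We first show that late visits are always followed by further visits. Let
\[
E_n=\set{W_n\in G_j,\text{ and }W_m\notin G_j\text{ for all }n<m\le2n}.
\]
Suppose that $s_k\le an<s_{k+1}$ with $k>j$, and condition on $W_n=g\in G_j$. Let $p$ be the number of indices $j<i\le k$ with $g_i=\sigma$. If $p\ge1$, let $l$ be the largest of these indices. Then $l\ge p$ and $g\in G_l$, and by \eqref{eq:scales} we have $\tau_l\le s_l/2\le n$. Apply Proposition~\ref{prop:return} with $v=(e,\dots,e)$, for which $O(v)\subseteq G_j$. It shows that the conditional probability of $E_n$ is at most $2^{-l}\le2^{-p}$. This bound is trivially true for $p=0$. Since $W_n$ has law $\mu^{an}$, we obtain
\[
\Pr_e(E_n)\le\int w_{j,k}^{1/2}\,d\mu^{an}.
\]
Now $uc_{1/2}\le\frac{17}{20}<1$, so \eqref{eq:window} gives $\sum_n\Pr_e(E_n)<\infty$. By the Borel--Cantelli lemma, almost surely only finitely many of the events $E_n$ occur.

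Consider a trajectory for which only finitely many $E_n$ occur and which visits $G_j$ infinitely often. For large $m$, let $n\le m$ be the time of its last visit up to time $m$. Then $n$ is also large, so $E_n$ fails, and the next visit occurs by time $2n\le2m$. Thus such a trajectory visits $G_j$ during $(m,2m]$ for \emph{every} sufficiently large $m$.

On the other hand, $s_k=T_k/(u\sqrt{N_k})$. By \eqref{eq:pointwise} and \eqref{eq:choice},
\[
\Pr_e\big(W_n\in G_j\text{ for some }s_k<n\le2s_k\big)\le\frac{2T_j}{\sqrt{N_k}}\Big(\frac{11}{10}\Big)^{k-j}\le2T_j\Big(\frac{11}{40}\Big)^{k}
\]
for all $k>j$. The right-hand side is summable in $k$. So almost surely the walk avoids $G_j$ during $(s_k,2s_k]$ for all large $k$. The trajectories that visit $G_j$ infinitely often therefore form a null set.
\end{proof}

\begin{prop}\label{prop:recurrent}
Let $g\in G\setminus\Gamma$. The walk started at $g$ almost surely visits every non-empty open set infinitely often.
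\end{prop}

\begin{proof}
Let $O$ be a non-empty open set. For every sufficiently large $l$, it contains a set $O(v)$ in which $v$ has $l-1$ coordinates. Since $g\notin\Gamma$, there are infinitely many $l$ with $g\in G_l$ and $g_l=\sigma$. Letting $l\to\infty$ in Proposition~\ref{prop:return} shows that the walk almost surely visits $O$ at some positive time.

The increments lie in $\Gamma$, so the walk never leaves $G\setminus\Gamma$. By the strong Markov property, each visit to $O$ is almost surely followed by another one. It remains to let $O$ range over a countable base.
\end{proof}

\begin{proof}[Proof of Theorem B]
Assertions (1) and (2) are Propositions~\ref{prop:transient} and~\ref{prop:recurrent}. The measure $\mu$ is recurrent for $u=1$ by Proposition~\ref{prop:lower}, and transient for $u=\frac12$ by Proposition~\ref{prop:upper}.
\end{proof}

\begin{rem}
The process $X_{-n}\cdots X_0\cdots X_n$ is the bilateral walk started at the random point $X_0\in\Gamma$, so it tends to infinity almost surely. When $u=1$, Proposition~\ref{prop:lower} shows that $\sum_n\Pr_e(W_n\in O)=\infty$ for every non-empty open set $O$. This proves the two statements that follow Theorem B in the introduction.
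\end{rem}

\section{A symmetric example}\label{sec7}

So far, a reflection in the starting point has helped the walk to return. We now choose the steps so that it has the opposite effect.

\begin{cons}
Take $N_k=4$ for all $k$ in Section~\ref{sub:groups}. Let $\lambda$ be the uniform measure on $D_4$, and let $\alpha$ be the uniform measure on the subgroup $A=\set{e,t\sigma}$. Put $b=\frac52$ and
\[
r_k=b^{-k},\qquad\rho_k=b^{-k^2},\qquad\nu_k=\rho_k\lambda+(1-\rho_k)\big((1-r_k)\delta_e+r_k\alpha\big).
\]
The measure $\mu=\bigotimes_k\nu_k$ is symmetric and has full support.
\end{cons}

\begin{prop}\label{prop:sym-rec}
The measure $\mu$ is recurrent.
\end{prop}

\begin{proof}
The measure $\nu_i^n$ is a convex combination of $\delta_e$, $\alpha$ and $\lambda$, which give $H$ the masses $1$, $\frac12$ and $\frac14$ respectively. Hence
\[
\nu_i^n(H)\ge\max\set{\tfrac14,\ \tfrac12(1-\rho_i)^n,\ (1-\rho_i)^n(1-r_i)^n}.
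\]
Let $n\le b^k$. Use the first bound for $i\le\sqrt k$, the second for $\sqrt k<i\le k$, and the third for $i>k$. Both $n\sum_{i>\sqrt k}\rho_i$ and $n\sum_{i>k}r_i$ are at most $\sum_{m\ge1}b^{-m}$. It follows that
\[
\mu^n(G_0)\ge c\,4^{-\sqrt k}\,2^{-k}
\]
for an absolute constant $c>0$. Since $b>2$, the sum of $\mu^n(G_0)$ over $n\le b^k$ tends to infinity with $k$. The set $G_0$ is compact, so $\mu$ is recurrent.
\end{proof}

\begin{proof}[Proof of Theorem C]
Fix $j\ge0$, and let the starting point $g$ be distributed according to the Haar probability measure of $G_j$. Its coordinates $g_i$ with $i>j$ are independent and uniform on $H$. We show that the expected number of visits to $G_j$ is finite.

Write $W_n=LgR$, where $L$ and $R$ are the products of the increments applied on the left and on the right. For the mixed walk, condition on the coins. Each of $L$ and $R$ then has at least $n/3$ factors, except on an event whose probability is exponentially small in $n$. These exceptional probabilities are summable, so we may disregard them. After this conditioning, the coordinates of $W_n$ are independent.

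Fix $i>j$, and sample each $i$-th coordinate from one of $\lambda$, $\alpha$ and $\delta_e$, as in the definition of $\nu_i$. With probability at least $1-2(1-r_i)^{n/3}$, each of $L_i$ and $R_i$ has a factor sampled from $\lambda$ or $\alpha$. On this event there are two cases.
\begin{itemize}
\item Some factor is sampled from $\lambda$. Then $L_ig_iR_i$ is uniform on $D_4$, and lies in $H$ with probability $\frac14$.
\item No factor is sampled from $\lambda$. Then $L_i$ and $R_i$ are independent and uniform on $A$. If $g_i=e$, the product is uniform on $A$. If $g_i=\sigma$, it is uniform on $A\sigma A=\set{\sigma,t,t^{-1},t^2\sigma}$. So it lies in $H$ with probability $\frac12\big(\frac12+\frac14\big)=\frac38$.
\end{itemize}
Therefore the $i$-th coordinate of $W_n$ lies in $H$ with probability at most $\frac38+2(1-r_i)^{n/3}$. For $b^k\le n<b^{k+1}$ with $k>j$, the probability that $W_n\in G_j$ is thus at most
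\[
\prod_{j<i\le k}\Big(\frac38+2e^{-b^{k-i}/3}\Big)\le\Big(\frac38\Big)^{k-j}\prod_{m\ge0}\big(1+6e^{-b^m/3}\big).
\]
The last product converges, and $\frac38b=\frac{15}{16}<1$. Hence these probabilities are summable over $n$.

It follows that, for almost every $g\in G_j$, the walk started at $g$ almost surely visits $G_j$ finitely often. The groups $G_j$ increase to $G$, so almost every point of $G$ is transient. Together with Proposition~\ref{prop:sym-rec}, this proves the theorem.
\end{proof}

\begin{rem}
By Theorem A, the recurrent points in this example form a dense $G_\delta$ set of Haar measure zero.
\end{rem}

\section{Symmetric and non-singular measures}\label{sec8}

In this last section $G$ is an arbitrary group with left Haar measure $m$, and $W_n$ is the bilateral walk. We write $W_n=L_ngR_n$, where $L_n$ and $R_n$ are independent with law $\mu^n$.

For a symmetric measure, no starting point is much better than the identity.

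\begin{lem}\label{lem:L2}
Let $\mu$ be symmetric, let $C$ be compact, and let $O$ be an open neighborhood of $e$. There is a constant $c$ such that $\Pr_g(W_n\in C)\le c\,\mu^{2n}(O)$ for all $g\in G$ and $n\ge0$.
\end{lem}

\begin{proof}
Fix $x\in C$. Choose a compact symmetric neighborhood $U$ of $e$ with $U^4\subseteq O$ and $xU^4x^{-1}\subseteq O$, and put $V=U^2$. By compactness of $C$, it is enough to prove the bound for $xU$ in place of $C$. Define
\[
f_1(y)=\Pr(y\in gR_nV),\qquad f_2(y)=\Pr(y\in L_n^{-1}xV).
\]
If $W_n\in xU$, then $gR_nU\subseteq gR_nV\cap L_n^{-1}xV$. By independence of $L_n$ and $R_n$,
\[
m(U)\,\Pr_g(W_n\in xU)\le\int f_1f_2\,dm\le\|f_1\|_2\|f_2\|_2.
\]
Let $R_n'$ be an independent copy of $R_n$. By symmetry, $R_n^{-1}R_n'$ has law $\mu^{2n}$, so
\[
\|f_1\|_2^2=\E\,m(R_nV\cap R_n'V)\le m(V)\,\mu^{2n}(V^2)\le m(V)\,\mu^{2n}(O).
\]
In the same way, $\|f_2\|_2^2\le m(V)\,\mu^{2n}(xV^2x^{-1})\le m(V)\,\mu^{2n}(O)$.
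\end{proof}

\begin{proof}[Proof of Theorem D(1)]
Let $O$ be a relatively compact open neighborhood of $e$. If $\mu$ is transient, Lemma~\ref{lem:L2} shows that every compact set is visited finitely often in expectation, from every starting point.

Suppose that $\mu$ is recurrent, and apply the lemma with $C=\overline O$. Integrating over $g$ with respect to $\mu$ gives $\mu^{2n+1}(O)\le c\,\mu^{2n}(O)$, so $\sum_n\mu^{2n}(O)=\infty$. We now use the second moment method, as in \cite{KS}. Let $Z_N$ be the number of visits to $O$ at times $0,\dots,N$ of the walk started at $e$. Then $\E Z_N\to\infty$, and the Markov property gives
\[
\E Z_N^2\le2\,\E Z_N\cdot\sup_{g}\sum_{n=0}^N\Pr_g(W_n\in O)\le2c\,(\E Z_N)^2.
\]
By the Paley--Zygmund inequality, $\Pr_e(Z_N\ge\frac12\E Z_N)\ge1/(8c)$ for every $N$. Hence $O$ is visited infinitely often with probability at least $1/(8c)$.
\end{proof}

\begin{proof}[Proof of Theorem D(2)]
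Some power of $\mu$ dominates a non-zero measure with a bounded density, and the convolution of two such measures has a continuous density. Hence there are $k\ge2$, a non-empty open set $V$ and $c>0$ with $\mu^{k-1}\ge c\,m|_V$. Then $\mu^k$ dominates the measure with density $y\mapsto c\,\mu(yV^{-1})$. This function is lower semicontinuous, and it is positive everywhere because $\mu$ has full support. Therefore
\begin{equation}\label{eq:minor}
\text{for every compact set }C'\text{ there is }c'>0\text{ with }\mu^k\ge c'\,m|_{C'}.
\end{equation}

Suppose first that $\mu$ is transient. Let $C$ be a compact neighborhood of $e$, and let $\phi$ be the normalized restriction of $m$ to $C$. Choose a compact set $Q$ with $\mu^k(Q)\ge\frac12$, and apply \eqref{eq:minor} to $C'=C^{-1}Q^{-1}C$. Conditioning on the value of $L_k\in Q$, we find $\delta>0$ such that
\[
\Pr_g(W_k\in\,\cdot\,)\ge\delta\phi\qquad\text{for all }g\in C.
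\]
The walk started at $e$ almost surely visits $C$ finitely often. Taking $g=e$ above, we see that the same holds for the walk started from $\phi$. Choose $n$ such that the latter walk visits $C$ at or after time $n$ with probability at most $\frac12$. Then, from any $g\in C$, the probability of a visit at or after time $n+k$ is at most $1-\delta/2$. By Lemma~\ref{lem:escape}, $C$ is almost surely visited finitely often from every starting point. As $C$ was arbitrary, every point is transient.

Suppose now that $\mu$ is recurrent. A recurrent random walk whose step law has a non-singular power is Harris recurrent \cite[Chapter 3]{Revuz}, and here it is aperiodic by \eqref{eq:minor}. Orey's theorem \cite[Chapter 6]{Revuz} then gives
\[
\|\delta_g*\mu^n-\mu^n\|\xrightarrow{n\to\infty}0\qquad\text{for every }g\in G,
\]
in total variation. Fix a non-empty open set $O$, and let $h(g)$ be the probability that the bilateral walk started at $g$ visits $O$ infinitely often. Then $h(g)=\E\,h(L_ngR_n)$ for all $n$, so $|h(g)-h(e)|\le\|\delta_g*\mu^n-\mu^n\|$. Hence $h$ is constant. By Theorem A it takes the value $1$ at some point of $O$, so $h\equiv1$, and every point is recurrent.
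\end{proof}

\end{document}
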